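# An elementary proof of the branching, classification and fusion theorem for $L_k(\mathfrak{osp}(1|2))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Frohlich and Kanade decomposed $L_k(\mathfrak{osp}(1|2))$ at admissible level over $L_k(\mathfrak{sl}_2)$ and a Virasoro minimal model. At positive integer level they proved regularity, classified the untwisted and Ramond modules, and found their super fusion rules. We give a short proof of this theorem that uses no tensor categories, modular invariance or Zhu algebras. Each fusion space is dual to one weight space of a quotient of a finite-dimensional $\mathfrak{osp}(1|2)$-module, and its dimension can be read off.

## 1. The theorem

Let $\mathfrak g=\mathfrak{osp}(1|2)$, with even basis $e,h,f$ and odd basis $x,y$, of $h$-weights $2,0,-2,1,-1$. Write $\delta=\delta_{m+n,0}$. Apart from the action of $h_m$ on root vectors, the nonzero brackets of $\hat{\mathfrak g}$ at level $k$ are
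$$[h_m,h_n]=2mk\delta,\quad [e_m,f_n]=h_{m+n}+mk\delta,\quad [e_m,y_n]=-x_{m+n},\quad [f_m,x_n]=-y_{m+n},$$
$$\{x_m,x_n\}=2e_{m+n},\quad \{y_m,y_n\}=-2f_{m+n},\quad \{x_m,y_n\}=h_{m+n}+2mk\delta .$$
Odd modes are indexed by $\mathbb Z$ in the untwisted (NS) sector and by $\mathbb Z+\frac12$ in the Ramond (R) sector.

Let $\mathfrak n_+$ be spanned by the positive modes, $e_0$ and, in the NS sector, $x_0$. Define $\mathfrak n_-$ in the opposite way. "Weight" means $h_0$-eigenvalue. A *singular vector* is a nonzero weight vector killed by $\mathfrak n_+$. Put $\mathcal L=L_k(\mathfrak g)$, with its Sugawara operators $L_n$.

The level is *admissible* if
$$k+\tfrac32=\frac p{2v},\qquad p\in\mathbb Z_{\ge2},\quad v\in\mathbb Z_{\ge1},\quad u=\frac{p+v}2\in\mathbb Z,\quad \gcd(p,u)=1 .$$
Then $k+2=u/v$. For $1\le r<p$, $0\le s<v$ and $1\le i<u$, we use the following simple highest weight modules:

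- $M_{r,s}$, for $r+s$ odd, is the NS module of highest weight $\frac{r-1}2-\frac{sp}{2v}$. In particular $\mathcal L=M_{1,0}$.
- $D_{i,s}$ is the $\widehat{\mathfrak{sl}}_2$-module of highest weight $i-1-\frac{su}v$.
- $V_{i,r}\cong V_{u-i,p-r}$ is the module of the minimal model $\mathrm{Vir}(p,u)$ with conformal weight $h_{i,r}=\frac{(pi-ur)^2-(p-u)^2}{4pu}$.

If $k\in\mathbb Z_{>0}$, then $v=1$, $u=k+2$ and $p=2k+3$. In this case, for $1\le r<p$, let $M_r$ be the simple module of highest weight $\lambda_r=\lfloor (r-1)/2\rfloor$. It is taken in the NS sector for odd $r$ and in the R sector for even $r$. Write $M_r^+$ when its parity is $h_0 \bmod 2$, and $M_r^-$ for the opposite parity. Set
$$N_{rr'}^{r''}=\begin{cases}1&\text{if } r+r'+r''\text{ is odd and }\ |r-r'|<r''<\min(r+r',\,2p-r-r'),\\0&\text{otherwise.}\end{cases}$$

**Theorem** (Creutzig–Frohlich–Kanade [CFK]).

**(A)** *For admissible $k$,*
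$$M_{r,s}\cong\bigoplus_{i=1}^{u-1}D_{i,s}\otimes V_{i,r}.$$
*In particular $\mathcal L$ extends $L_k(\mathfrak{sl}_2)\otimes\mathrm{Vir}(p,u)$. The two factors are mutual commutants if $p\neq2$.*

**(B)** *Let $k\in\mathbb Z_{>0}$. The $M_r^\pm$ are $\mathcal L$-modules, and every weak NS or R module of $\mathcal L$ is a direct sum of copies of them. Thus $\mathcal L$ is regular. It is also $C_2$-cofinite. In both sectors, $M_r\cong\bigoplus_{i=1}^{k+1}D_{i,0}\otimes V_{i,r}$.*

**(C)** *Let $k\in\mathbb Z_{>0}$. The space of intertwining operators of type $\binom{M_{r''}^{\epsilon''}}{M_r^\epsilon\ M_{r'}^{\epsilon'}}$ has dimension $N_{rr'}^{r''}$ and superdimension $\epsilon\epsilon'\epsilon''N_{rr'}^{r''}$.*

In [CFK] it is also assumed that $\gcd(p,v)=1$, so $p=2$ does not occur there. The further results of [CFK] on the even subalgebra, the $S$-matrix and parafermions are deduced in Section 5.

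### Previous work

The coset appears in the physics literature [FY] and was identified in [CL]. The proof in [CFK] starts from a theta function computation. It obtains (B) from the theory of algebra objects in modular tensor categories and a count of Frobenius–Perron dimensions. It obtains (C) from the Virasoro fusion rules and the induction functor of [CKM].

Other treatments, several of which cover more levels or higher rank, are as follows.

- Wood [W] classifies modules by determining the Zhu algebras.
- Creutzig, Kanade, Liu and Ridout [CKLiR] combine Zhu algebras with categorical induction.
- Gorelik and Serganova [GS] prove semisimplicity and classification results for $\mathfrak{osp}(1|2n)$ through their theory of snowflake modules.
- Creutzig, Genra and Linshaw [CGL] treat $\mathfrak{osp}(1|2n)$ using $\mathcal W$-algebras and tensor categories.
- Fusion rules have been computed by decoupling singular vectors [ER], from coinvariants [IK1], and from Frenkel–Zhu bimodules [LW].

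### What is new

The contribution is the proof.

- Part (A) is reduced to one quadratic identity. We also prove complete reducibility, which does not follow from equality of characters alone.
- Regularity and the classification follow from the observation that one explicit function increases while another decreases. They do not depend on (A).
- Part (C) follows from formula (7) below, which is the same in both sectors. The existence of the intertwining operators comes directly from (B), with no null vector computation.

The ideas have classical sources. The regrouping of theta series is as in [GKO, KW]. Section 3 adapts the Casimir arguments of [K1, DLM]. Lemma 3 is a version of the extension of primary fields in [TK, Li2]. Lemma 4 is an affine super analogue of the tensor product formula of [PRV].

### Results used

Besides the basic formalism of affine vertex superalgebras, the proof uses three results.

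**F1.** The classical character formulas (1) below [KW, IK2]. They are also the input of [CFK], and we use them only for the branching rules.

**F2** ([FZ, DLM]). Let $k\in\mathbb Z_{>0}$. The algebra $L_k(\mathfrak{sl}_2)$ is $C_2$-cofinite. For a smooth $\widehat{\mathfrak{sl}}_2$-module of level $k$, the following are equivalent:

- (a) $e(z)^{k+1}=0$;
- (b) $e_0,f_0,e_{-1},f_1$ act locally nilpotently;
- (c) the module is a direct sum of copies of $D_{1,0},\dots,D_{k+1,0}$.

Here *smooth* means that each vector is killed by all modes of large index.

**F3** (local systems, [Li1, Theorem 3.14, Corollary 3.15, Proposition 3.17]). Consider mutually local, parity-homogeneous fields on a superspace $W$, each with exponents in $\mathbb Z$ or in $\mathbb Z+\frac12$. They generate a vertex superalgebra $A$ of fields, whose action on $W$ satisfies the twisted Jacobi identity. If $W$ is a possibly twisted $\mathcal L$-module and $A$ contains the currents, then $a\mapsto Y_W(a,z)$ is a homomorphism $\mathcal L\to A$.

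## 2. Branching: proof of (A)

The operators $L_n-L_n^{\mathfrak{sl}_2}$ commute with $\widehat{\mathfrak{sl}}_2$. They form a Virasoro algebra of central charge
$$(1-3v/p)-(3-6v/u)=1-6(p-u)^2/pu .$$

Let $\mathrm{ch}=\mathrm{tr}\,\zeta^{h_0}q^{L_0-c/24}$, expanded in $q$ and $\zeta^{-1}$. Let $\varepsilon_r^p(a)$ be $\pm1$ if $a\equiv\pm r \pmod{2p}$, and $0$ otherwise. Let $\eta$ be Dedekind's function, and put
$$P=\zeta q^{1/8}\prod_{n\ge1}(1-q^n)(1-\zeta^2q^n)(1-\zeta^{-2}q^{n-1}),\qquad \vartheta=\sum_{n\in\mathbb Z+1/2}\zeta^nq^{n^2/2}.$$
By the triple product identity, the Weyl denominator of $\hat{\mathfrak g}$ is $\eta P/\vartheta$. So the character formulas read
$$\begin{aligned}
\mathrm{ch}\,M_{r,s}&=\frac{\vartheta}{\eta P}\sum_{a\in\mathbb Z}\varepsilon_r^p(a)\,\zeta^{(va-ps)/2v}q^{(va-ps)^2/8pv},\\
\mathrm{ch}\,D_{i,s}&=\frac1P\sum_{b\in\mathbb Z}\varepsilon_i^u(b)\,\zeta^{(vb-us)/v}q^{(vb-us)^2/4uv},\\
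\mathrm{ch}\,V_{i,r}&=\frac{B(i)}\eta,\qquad\text{where } B(b)=\sum_{a\in\mathbb Z}\varepsilon_r^p(a)\,q^{(pb-ua)^2/4pu}.
\end{aligned}\tag{1}$$

In the first line $a+s$ is odd, so we may write the summation index of $\vartheta$ as $n=b-\frac{a+s}2$ with $b\in\mathbb Z$. Since $p+v=2u$,
$$\frac{va-ps}{2v}+n=\frac{vb-us}v,\qquad \frac{(va-ps)^2}{8pv}+\frac{n^2}2=\frac{(vb-us)^2}{4uv}+\frac{(pb-ua)^2}{4pu}.$$
The function $B$ is odd and $2u$-periodic, so $B(b)=\sum_{i=1}^{u-1}\varepsilon_i^u(b)B(i)$. Hence
$$\mathrm{ch}\,M_{r,s}=\frac1{\eta P}\sum_{b\in\mathbb Z}\zeta^{(vb-us)/v}q^{(vb-us)^2/4uv}B(b)=\sum_{i=1}^{u-1}\mathrm{ch}\,D_{i,s}\ \mathrm{ch}\,V_{i,r}.$$

At the given level and central charge, a simple highest weight module of $\widehat{\mathfrak{sl}}_2\oplus\mathrm{Vir}$ is determined by the leading monomial of its character. By the usual triangularity argument [K2, §§9.6–9.7], the composition factors of $M=M_{r,s}$ are therefore the pairwise non-isomorphic modules $D_{i,s}\otimes V_{i,r}$, each occurring once.

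The assignment
$$\omega:\quad h_n\mapsto h_{-n},\qquad e_n\leftrightarrow -f_{-n},\qquad x_n\leftrightarrow y_{-n}$$
defines an anti-involution of the associative algebra $U(\hat{\mathfrak g})$. It sends $L_n$ to $L_{-n}$ for both Sugawara constructions. The associated contravariant form on the simple module $M$ is nondegenerate.

Let $X\subset M$ be a simple $\widehat{\mathfrak{sl}}_2\oplus\mathrm{Vir}$-submodule. Then $M/X^\perp$ is the contravariant dual of $X$, so it is isomorphic to $X$. Since $X$ occurs only once, $X\not\subset X^\perp$, and so $M=X\oplus X^\perp$. Repeating the argument in $X^\perp$ proves the decomposition.

Finally take $M=\mathcal L$. The module $D_{i,0}$ has a vacuum vector only for $i=1$. If $p\ne2$, the same holds for $V_{i,1}$, because $4uh_{i,1}=(i-1)(p(i+1)-2u)$ and $p\nmid 2u$. This gives the two commutants. ∎

## 3. Classification: proof of (B)

From now on $k\in\mathbb Z_{>0}$. Call a smooth $\hat{\mathfrak g}$-module of level $k$ *integrable* if it satisfies the conditions of F2. This property passes to submodules and quotients.

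**Lemma 1.** *In an integrable NS module, each singular vector generates a copy of some $M_r$ with $r$ odd, and the singular vectors generate the whole module.*

*Proof.* Let $W$ be the module.

*Step 1. For every weight vector $w\neq0$, some monomial in $\mathfrak n_+$, possibly empty, takes $w$ to a singular vector.*

Give a mode $g_n$ of weight $\mu$ the height $3n+\mu$. This is positive on $\mathfrak n_+$. By PBW, $U(\mathfrak n_+)$ is spanned by products of even modes followed by distinct odd modes, the latter ordered with the largest index on the right. By smoothness, only finitely many of these odd products are nonzero on $w$. By F2(c), each resulting vector is killed by all even products of large height. So there is a monomial of maximal height that does not kill $w$, and it takes $w$ to a singular vector.

*Step 2. The eigenvalues of singular vectors are pairwise incomparable.*

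By F2(c), a singular vector has weight $\lambda\in\{0,\dots,k\}$. By the Sugawara formula, the pair $(L_0,\,2L_0-h_0)$ acts on it by
$$\Big(\frac{\lambda(\lambda+1)}{2p},\ \frac{\lambda(\lambda+1-p)}p\Big).\tag{2}$$
As $\lambda$ runs from $0$ to $k$, the first entry strictly increases and the second strictly decreases. On the other hand, each mode in $\mathfrak n_+$ weakly lowers both eigenvalues and strictly lowers at least one. Each mode in $\mathfrak n_-$ raises them in the same sense. So no nonempty monomial in $\mathfrak n_+$, or in $\mathfrak n_-$, leads from a pair of the form (2) to a pair of the form (2).

*Step 3. Conclusion.*

Let $w$ be singular. A nonzero submodule of $U(\mathfrak n_-)w$ contains a singular vector by Step 1, and this vector is a multiple of $w$ by Step 2. So $w$ generates the simple module $M_{2\lambda+1}$.

Let $W'$ be the sum of these simple submodules, and suppose $W'\neq W$. By Step 1, $W/W'$ has a singular vector. Since $L_0$ and $h_0$ are diagonalizable on $W'$, it lifts to a weight vector $w\notin W'$ that is a generalized $L_0$-eigenvector, with eigenvalue pair of the form (2). By Steps 1 and 2, $w$ is itself singular. Hence $w\in W'$, a contradiction. ∎

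**Presentations.** Let $r=2\lambda+1$ with $0\le\lambda\le k$, and let $m$ generate the NS Verma module of weight $\lambda$. Induction on $j$ gives
$$x_0y_0^{2j}m=-j\,y_0^{2j-1}m,\qquad x_0y_0^{2j+1}m=(\lambda-j)\,y_0^{2j}m.\tag{3}$$
We also have $[f_1,y_0]=[x_0,e_{-1}]=0$. Together with the $\mathfrak{sl}_2$ relations for $f_1,e_{-1}$, this shows that $y_0^rm$ and $e_{-1}^{k+1-\lambda}m$ are singular. The quotient by the submodule they generate is therefore nonzero.

This quotient satisfies F2(b), because $f_0=-y_0^2$, $e_{-1}$, $e_0$ and $f_1$ are nilpotent on $m$ and ad-nilpotent on $\hat{\mathfrak g}$. By Lemma 1 it equals $M_r$. So $M_r$ is integrable, and as a highest weight module it has the defining relations
$$y_0^{\,r}m=0,\qquad e_{-1}^{(p-r)/2}m=0\qquad(r\text{ odd}).\tag{4}$$

The case $r=1$ says that $\mathcal L$ is the universal affine vertex superalgebra modulo the ideal generated by $e_{-1}^{k+1}\mathbf 1$. The field of this vector is $e(z)^{k+1}$. Hence, in either sector, *the weak $\mathcal L$-modules are exactly the integrable modules*. Singular vectors can be chosen parity-homogeneous, so Lemma 1 settles the NS sector.

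**The Ramond sector.** The brackets show that
$$x_n\mapsto y_{n+1/2},\quad y_n\mapsto-x_{n-1/2},\quad e_n\mapsto-f_{n+1},\quad f_n\mapsto-e_{n-1},\quad h_n\mapsto k\delta_{n,0}-h_n$$
is an isomorphism from the NS algebra to the R algebra. It is spectral flow composed with the Weyl reflection. It preserves $\mathfrak n_\pm$ and F2(b), and it replaces a highest weight $\lambda$ by $k-\lambda$. So it turns $M_r$ into $M_{p-r}$. Lemma 1 therefore holds in the R sector with $r$ even, and (4) becomes
$$f_0^{\,r/2}m=0,\qquad x_{-1/2}^{\,p-r}m=0\qquad(r\text{ even}).\tag{5}$$

Under this isomorphism both families of Sugawara operators acquire the same term $-\frac12h_n+\frac k4\delta_{n,0}$, so their difference is unchanged. Thus $D_{i,0}\otimes V_{i,r}$ turns into $D_{u-i,0}\otimes V_{i,r}\cong D_{u-i,0}\otimes V_{u-i,p-r}$. The branching rule for even $r$ now follows from (A).

**$C_2$-cofiniteness.** The supercommutative algebra $\mathcal L/C_2(\mathcal L)$ is generated by the finite-dimensional image of $L_k(\mathfrak{sl}_2)$ and two odd elements. So it is finite-dimensional. ∎

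## 4. Fusion: proof of (C)

### Definitions and standard reductions

We use the usual definition of an intertwining operator [FHL, X]. Let $W_1,W_2,W_3$ be simple modules. Their sectors must add, so an even number of them must be Ramond.

An even intertwining operator is an even, lower truncated map $\mathcal Y(\cdot,z):W_1\otimes W_2\to W_3\{z\}$ satisfying the $L_{-1}$-derivative property and the Jacobi identity
$$\begin{aligned}\operatorname{Res}_t\,t^n\Big((t-z)^l\,Y(a,t)\mathcal Y(w,z)&-(-1)^{|a||w|}e^{\pi il}(z-t)^l\,\mathcal Y(w,z)Y(a,t)\Big)\\&=\operatorname{Res}_t\,(z+t)^nt^l\,\mathcal Y(Y(a,t)w,z).\end{aligned}\tag{J}$$
Here $a\in\mathcal L$, and $l$ and $n$ run over the mode indices of $a$ on $W_1$ and $W_2$ respectively. Odd operators correspond to even operators into the parity reversal of $W_3$.

Reversing the parity of a module changes intertwining operators only by signs. By (J), they add $h_0$-weights, so all operators of the type in (C) have parity $\epsilon\epsilon'\epsilon''$. It therefore suffices to count the even operators among the $M_r^+$.

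Let $\overline W$ be the product of the $L_0$-eigenspaces of $W$. A *block* is an even map $\Phi:W_1\otimes W_2\to\overline{W_3}$ satisfying (J) at $z=1$. Blocks correspond bijectively to even intertwining operators through
$$\mathcal Y(w,z)w_2=z^{L_0}\Phi(z^{-L_0}w\otimes z^{-L_0}w_2).$$
Indeed, (J) follows by rescaling, and the derivative property follows from the commutator formula for $L_0$.

The next lemma is the usual $S_3$-symmetry [FHL, §§5.4–5.5]. We include the argument to cover twisting and parity.

**Lemma 2.** *The dimension of the space of blocks $M_r\otimes M_{r'}\to\overline{M_{r''}}$ is symmetric in $r,r',r''$.*

*Proof.* View a block as a form $F$ on $W_3'\otimes W_1\otimes W_2$. Attach the factors to $\infty,1,0\in\mathbb P^1$, with local coordinates $t_j=1/t,\ t-1,\ t$.

It suffices to impose (J) for quasi-primary $a$, since these vectors and their derivatives span $\mathcal L$. For such an $a$ of conformal weight $\Delta$, the definition of the contragredient turns (J) into
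$$\sum_j\operatorname{Res}_{t_j=0}\ \nu\,F\big(Y_j(a,t_j)\,\cdot\,\big)(dt_j)^\Delta=0,\qquad \nu=t^n(t-1)^l(dt)^{1-\Delta}.$$
Here $Y_j$ acts on the $j$-th factor with the Koszul sign. These $\nu$ span the algebraic $(1-\Delta)$-differentials that are regular away from the three points and have the monodromy prescribed by the sectors.

This condition treats the three points alike. Choosing another Möbius coordinate at a point changes $F$ by an invertible operator $c^{L_0}e^{c'L_1}$ on that factor. Choosing the other branch there changes $F$ by the parity operator. Möbius maps permute the three points arbitrarily, so the dimension is symmetric in $W_3',W_1,W_2$.

Finally, $M_r'\cong M_r$. Both are simple, they lie in the same sector, and their lowest $L_0$-eigenspaces have the same weights. ∎

The sectors add exactly when $r+r'+r''$ is odd. By Lemma 2 we may then assume that **$r$ is odd and $r'\equiv r''\pmod 2$**.

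### Reduction to a finite-dimensional module

Let $E$ be the lowest $L_0$-eigenspace of $M_r$. By (3), it is an $r$-dimensional $\mathfrak g$-module with weights $-\lambda_r,\dots,\lambda_r$, each of multiplicity one. The elements $x$ and $y$ shift the weight by $+1$ and $-1$, with nonzero coefficients except at the ends.

In either sector, make $E$ a $\hat{\mathfrak g}$-module of level $0$ by letting $g_n$ act as $g$.

**Lemma 3.** *Restriction is a bijection from the space of blocks to $\operatorname{Hom}_{\hat{\mathfrak g}}(E\otimes M_{r'},\overline{M_{r''}})$.*

*Proof.* For a current $a$, $l=0$ and $w\in E$, identity (J) says that the restriction is a homomorphism.

By (J) and downward induction on $l$, each matrix coefficient of $\mathcal Y(a_{(l)}w,z)$ is a finite linear combination of matrix coefficients of $\mathcal Y(w,z)$ multiplied by powers of $z$. Since $E$ generates $M_r$, restriction is injective.

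Conversely, let $\Phi\ne0$ be a homomorphism. Let $d$ denote $L_0$ minus its lowest eigenvalue, on each of $M_{r'}$ and $M_{r''}$. For $\xi\in E$, define a field on $W=M_{r'}\oplus M_{r''}$ by
$$\phi_\xi(z)(w',w'')=\big(0,\ z^d\,\Phi(\xi\otimes z^{-d}w')\big).$$
Because $\Phi$ is a homomorphism,
$$[g_n,\phi_\xi(z)]=z^n\phi_{g\xi}(z).\tag{6}$$
So the $\phi_\xi$ are local with the currents. They are local with each other because all their products vanish.

The map $\Phi$ preserves weights. In the NS sector $d$ is integral, and in the R sector $2d-h_0$ is constant modulo $2$ on each summand. Hence, for a weight vector $\xi$, the field $\phi_\xi$ has parity $|\xi|$ and exponents in a single coset of $\mathbb Z$.

By F3, the currents and the $\phi_\xi$ generate a vertex superalgebra $A$ with a homomorphism $\mathcal L\to A$. Thus $A$ is a weak NS module of $\mathcal L$. Comparing (6) with the commutator formula gives $g_{(0)}\phi_\xi=\phi_{g\xi}$ and $g_{(n)}\phi_\xi=0$ for $n>0$.

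So the highest weight vector of $E$ gives a singular vector of weight $\lambda_r$ in $A$. By Lemma 1, this vector generates $M_r$. Therefore $\xi\mapsto\phi_\xi$ extends to a module map $M_r\to A$, $w\mapsto\phi_w$.

The Jacobi identity for the action of $A$ on $W$ is exactly (J) for $\phi_w(z):M_{r'}\to M_{r''}\{z\}$. By the second paragraph of this proof, the matrix coefficients of $\phi_w(z)$ are finite sums of powers of $z$. Setting $z=1$ gives a block extending $\Phi$. ∎

**Lemma 4.** *With the subscript denoting a weight space,*
$$\operatorname{Hom}_{\hat{\mathfrak g}}(E\otimes M_{r'},\overline{M_{r''}})\ \cong\ \Big(E\big/\big(y^{\,r'}E+x^{\,p-r'}E\big)\Big)_{(r''-r')/2}^{\ *}.\tag{7}$$

*Proof.* Put $X=E\otimes M_{r'}$. Let $X^\vee$ be its full dual, with action $(g\psi)(w)=\psi(\omega(g)w)$. The contravariant form identifies $\overline{M_{r''}}$ with $M_{r''}^\vee$. So the left side of (7) equals $\operatorname{Hom}_{\hat{\mathfrak g}}(M_{r''},X^\vee)$.

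Such a homomorphism is determined by the image $\psi$ of the highest weight vector. This $\psi$ has weight $\lambda_{r''}$ and is killed by $\mathfrak n_+$. Equivalently, it is a functional on $(X/\mathfrak n_-X)_{\lambda_{r''}}$.

Every such $\psi\neq0$ occurs. Consider the two copies of $\mathfrak{sl}_2$ generated by $e_0,f_0$ and by $f_1,e_{-1}$. For each of them, $X$ is a direct sum of finite-dimensional simple modules, so $X^\vee$ is a product of such modules. Hence
$$f_0^{\lambda_{r''}+1}\psi=e_{-1}^{k-\lambda_{r''}+1}\psi=0 .$$
So $\psi$ generates an integrable highest weight module, which is $M_{r''}$ by Section 3.

It remains to compute $X/\mathfrak n_-X=E\otimes_{U(\mathfrak n_-)}M_{r'}$. By (4) and (5),
$$M_{r'}=U(\mathfrak n_-)\big/\big(U(\mathfrak n_-)F_1+U(\mathfrak n_-)F_2\big),$$
where $F_1,F_2$ are the two powers displayed there. Thus $X/\mathfrak n_-X\cong E/(F_1E+F_2E)$, with weights shifted by $\lambda_{r'}$.

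On $E$ we have $e=x^2$ and $f=-y^2$. So in both sectors $F_1$ and $F_2$ act as $\pm y^{r'}$ and $x^{p-r'}$. Finally, $\lambda_{r''}-\lambda_{r'}=(r''-r')/2$. ∎

### Reading off the answer

The subspace $y^{r'}E$ is spanned by the weights $\le\lambda_r-r'$. The subspace $x^{p-r'}E$ is spanned by the weights $\ge p-r'-\lambda_r$. Hence (7) has dimension one if
$$\frac{|r''-r'|}2\le\lambda_r\qquad\text{and}\qquad \lambda_r-r'<\frac{r''-r'}2<p-r'-\lambda_r,$$
and is zero otherwise.

Substitute $\lambda_r=(r-1)/2$ and use that $r+r'+r''$ is odd. The conditions then say that each of $r,r',r''$ is less than the sum of the other two, and that $r+r'+r''<2p$. This is the condition $N_{rr'}^{r''}=1$. The proof of the Theorem is complete. ∎

## 5. The further consequences in [CFK]

Let $M_r^\alpha$, for $\alpha\in\mathbb Z/2$, be the part of $M_r$ on which $h_0\equiv\alpha \pmod 2$. It is the sum of the terms with $i\equiv\alpha+1$ in (B).

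**The $S$-matrix.** Put
$$S_{ij}=\sqrt{2/u}\,\sin\frac{\pi ij}u,\qquad s_{rr'}=\frac{(-1)^{r+r'}}{\sqrt p}\sin\frac{\pi urr'}p .$$
Under $\tau\mapsto-1/\tau$, with the usual automorphy factor suppressed, the characters of the $D_{i,0}$ transform by $S_{ij}$. Since $p=2u-1$, the Virasoro transformation law reads
$$\mathrm{ch}\,V_{i,r}\mapsto\sum_{j=1}^{u-1}\sum_{r'=1}^{p-1}(-1)^{(i-1)r'+(j-1)r}S_{ij}\,s_{rr'}\,\mathrm{ch}\,V_{j,r'}.$$
Insert these into the branching rule and use
$$\sum_{i\equiv\alpha+1}S_{ij}S_{ij'}=\tfrac12\big(\delta_{j,j'}+(-1)^\alpha\delta_{j,u-j'}\big).$$
The two terms contribute equally, by the substitution $(j,r')\mapsto(u-j,p-r')$. This gives the formula of [CFK]:
$$\mathrm{ch}\,M_r^\alpha\mapsto\sum_{r',\beta}(-1)^{\alpha r'+\beta r}s_{rr'}\,\mathrm{ch}\,M_{r'}^\beta .$$

The last two consequences transfer the Theorem to subalgebras. As in [CFK], this transfer uses general tensor-categorical results, and we claim no simplification of those results.

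**The even subalgebra.** By (A), $\mathcal L^{\rm even}$ is a finite extension of a $C_2$-cofinite algebra, so it is $C_2$-cofinite [ABD].

We apply [M, Main Theorem 1] to the group generated by parity. For a simple vertex operator superalgebra whose even part is $C_2$-cofinite and of CFT type, it says that taking even parts is a tensor equivalence. The source is the category of sums of grading-restricted NS and R modules, with even morphisms. The target is the category of grading-restricted modules of the even part.

By (B) and (C), $\mathcal L^{\rm even}$ is therefore strongly rational. Its simple modules are the $4k+4$ modules $M_r^\alpha$, and
$$M_r^\alpha\boxtimes M_{r'}^\beta\cong\bigoplus_{r''}N_{rr'}^{r''}M_{r''}^{\alpha+\beta}.$$

**Parafermions.** We use the general lattice coset theorem ([CKLR, §4], [CKM, §4.3]; see also [YY]). Let $U$ be strongly rational, and let $V_L\subset U$ be a positive definite lattice subalgebra equal to its double commutant. Let $C$ be its commutant, and let $G\subset L'/L$ be the group of charges occurring in $U$. Then:

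- $C$ is strongly rational.
- Each simple $U$-module has the form $W=\bigoplus_\lambda V_{\lambda+L}\otimes W_\lambda$, where $\lambda$ runs over a coset of $G$ and the $W_\lambda$ are simple $C$-modules.
- Every simple $C$-module arises in this way, and the only identifications come from spectral flow by $G^\perp$.
- $W_\lambda\boxtimes \widetilde W_\mu\cong(W\boxtimes \widetilde W)_{\lambda+\mu}$.

Take $U=\mathcal L^{\rm even}$ and $L=\sqrt{2k}\,\mathbb Z$, and identify $L'/L$ with $\mathbb Z/2k$ through $h_0$. A vector of $\mathcal L$ with $h_0=n$ has conformal weight at least $|n|/2$. For $0<|n|<2k$ this exceeds $n^2/4k$, so $V_L$ is its own double commutant.

Here $G=2\mathbb Z/2k\mathbb Z$ and $G^\perp=\{0,k\}$. The flow by $k$ exchanges the NS and R sectors. Hence the modules $C_{\lambda,r}=(M_r)_\lambda$, with $\lambda\in\mathbb Z/2k$ and $r$ odd, list the simple parafermion modules without repetition. Their fusion rules are
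$$C_{\lambda,r}\boxtimes C_{\mu,r'}\cong\bigoplus_{r''}N_{rr'}^{r''}\,C_{\lambda+\mu,r''}.$$
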